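\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asmp}{Assumption}[section]
\newcommand{\PB}{\mathbb P}
\newcommand{\EB}{\mathbb E}
\newcommand{\RB}{\mathbb R}
\newcommand{\RM}{\mathcal R}
\newcommand{\LM}{\mathcal L}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\overset{\mathrm d}{\to}}

\title{Fixed-Width Sequential Stopping\\ without a Functional Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Glynn and Yang recently used subsampling to build fixed-width confidence intervals for simulation output with infinite variance or long memory. Their theorem requires a joint functional limit theorem for the estimator and a scaling process, a condition that excludes early stopping, and several regularity properties of the limit. We show that, with the same access to independent runs, a one-dimensional limit theorem suffices. The limit law and the regularly varying rate may be unknown, and no scaling process is needed. Coverage converges to the nominal level, and the expected total cost has the order of the oracle sample size. As a tuning parameter grows, the leading constant tends to the least cost of a sequential rule that knows the limit law. This optimal constant is zero for every rate of index below $1/2$, and it is the Chow--Robbins constant for a Brownian limit. We also prove that no single procedure attains it for all models, and that neither the positive index nor the independent runs can be dispensed with.
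\end{abstract}

\section{Introduction}

A simulation run of $n$ steps produces an estimate $\theta(n)$ of a performance measure $\mu$. The user usually knows the required accuracy but not the required $n$. A fixed-width procedure takes a width $\eps$ and a level $1-\delta\in(0,1)$, simulates for a random total number $N(\eps)$ of steps, and reports an interval $\CI(\eps)$ of length at most $\eps$. The aim is that
\begin{equation}\label{eq:valid}
\PB(\mu\in\CI(\eps))\to1-\delta\qquad\text{as }\eps\to0.
\end{equation}
The basic fact available about an estimator is a limit theorem
\begin{equation}\label{eq:clt}
A(n)(\theta(n)-\mu)\tod\xi_1,
\end{equation}
where $A$ is regularly varying with index $\beta>0$. Classically, $\beta=1/2$ and $\xi_1$ is Gaussian. Under heavy tails or long memory one typically has $\beta<1/2$, and both $A$ and the law of $\xi_1$ are unknown. An oracle who knew them would use a run of order $a_\eps=A^{-1}(1/\eps)$. We ask whether \eqref{eq:clt} alone lets a procedure match that oracle.

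The classical theory treats Gaussian limits. Stein \cite{stein}, Chow and Robbins \cite{cr} and Hall \cite{hall} gave two-stage, fully sequential and three-stage procedures for i.i.d.\ data. Glynn and Whitt \cite{gw} covered general simulations under a functional central limit theorem and strongly consistent variance estimation. Nakayama \cite{naka} and Dong and Glynn \cite{dg} used standardized time series in place of a variance estimator. The self-normalized confidence sequences of Kutta and Shao \cite{ks} also rest on a Brownian approximation. At a fixed sample size, subsampling handles an unknown limit law \cite{pr} and certain unknown rates \cite{bpr,dot}, but it does not control the width.

The closest work is that of Blanchet, Glynn and Yang \cite{bgy}, which is the most general fixed-width result for unknown non-Gaussian limits that we know. They calibrate a self-normalized stopping rule by repeating it on independent runs at a coarser accuracy. Their Theorem~3.3 proves \eqref{eq:valid} under the hypotheses recalled in Section~\ref{sec:pre}. It makes no claim about expected cost or optimality.

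We keep their idea of sequential subsampling, change the stopping rule, and strengthen the theorem in three ways.
\begin{enumerate}
\item \emph{Hypotheses.} One procedure satisfies \eqref{eq:valid} whenever \eqref{eq:clt} holds with $\PB(\xi_1=0)<1-\delta$. Its expected cost, including all pilot and calibration runs, is of order $a_\eps$ (Theorem~\ref{thm:main}).
\item \emph{Cost.} As an integer tuning parameter grows, $\EB N(\eps)/a_\eps$ approaches the optimal constant of the limiting problem (Theorems~\ref{thm:opt} and~\ref{thm:lower}). This constant never exceeds that of the rule in \cite{bgy}. In all the heavy-tailed examples of \cite{bgy}, the expected cost can be made an arbitrarily small fraction of theirs (Theorem~\ref{thm:values}).
\item \emph{Sharpness.} The order $a_\eps$ cannot be improved, so the tuning parameter cannot be removed from the cost statement. The main theorem fails for $\beta=0$, and it fails if only one run is allowed (Theorem~\ref{thm:no}).
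\end{enumerate}

Several other ingredients have precedents. Reading an unknown scale from the spread of estimates at several sample sizes is the idea of \cite{bpr}. Calibration by estimated coverage goes back to Loh \cite{loh}, and the use of a median to amplify confidence is standard \cite{jvv}. M\"uller \cite{muller} measured the efficiency of tests against a limiting problem defined by weak convergence. Peng \cite{peng} showed that estimating the tail can improve on a heavy-tailed sample mean. Our lower bounds adapt the minimax and invariance arguments of \cite{sw,kiefer}, the tail perturbations of \cite{bs}, and a category argument in the spirit of \cite{ls}.

Section~\ref{sec:pre} recalls the result of \cite{bgy}. Section~\ref{sec:frame} presents the new procedure, and Section~\ref{sec:cost} studies its cost. Examples, proofs and concluding remarks follow in Sections~\ref{sec:eg}--\ref{sec:concl}.

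\paragraph{Notation.} A \emph{procedure} is measurable, may be randomized, and reports a closed interval of length at most $\eps$. It stops almost surely on each model under consideration. A run of real length $x>0$ means a run of $\lceil x\rceil$ steps. We put $L=L_\eps=\log(e+1/\eps)$. Limits are as $\eps\to0$ unless stated otherwise.

\section{Preliminary}\label{sec:pre}

In \cite{bgy}, a run produces a cumulative estimator $Z_1$ and a scaling process $Z_2$. Assumption~3.1 of that paper requires, for some $h\in(0,1)$ and slowly varying $\ell$, that
\begin{equation}\label{eq:fclt}
x^{-h}\ell(x)\bigl(Z_1(xt)-xt\mu,\sqrt{Z_2(xt)}\bigr)_{t\ge0}
\Rightarrow\bigl(Y_1(t),\sqrt{Y_2(t)}\bigr)_{t\ge0}\qquad(x\to\infty)
\end{equation}
in the product $M_2$ topology, with a self-similar limit. It also requires strong laws for $Z_1$ and $Z_2$, quasi-left-continuity of $Y_1$, and that $Y_2$ be positive and free of negative jumps. Their Assumption~3.2 asks that, for a chosen $\nu\in(0,1/(1-h))$ and every $C>0$,
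\begin{equation}\label{eq:early}
\lim_{\eta\downarrow0}\limsup_{\eps\downarrow0}
\PB\Bigl(\min_{\eps^{-\nu}\le n\le\eta a_\eps}\sqrt{Z_2(n)}/n\le C\eps\Bigr)=0.
\end{equation}

Their algorithm runs independent local experiments at accuracy $\eps^r$, where $0<r<1$. Once one of these has ended and $n>\eps^{-\nu}$, the main run stops at the first time $T(\eps)$ at which $c_n\sqrt{Z_2(n)}/n<\eps$. The coefficient $c_n\ge\underline c>0$ estimates $c^*=c_u-c_l$. Here $c_l$ and $c_u$ are the $\delta/2$ and $1-\delta/2$ quantiles of
\[
W=Y_1(\Phi)/\sqrt{Y_2(\Phi)},\qquad
\Phi=\inf\{t>0:c^*\sqrt{Y_2(t)}/t<1\};
\]
the law of $W$ does not depend on the coefficient used in $\Phi$. Theorem~3.3 of \cite{bgy} assumes further that this law is continuous with unique quantiles, that $\underline c<c^*$, and that the passage times are positive and continuous at the relevant levels. Its conclusion is \eqref{eq:valid}, and its proof gives $T(\eps)/a_\eps\tod\Phi$.

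Condition \eqref{eq:early} cannot simply be deleted for that algorithm. Let $Z_1$ be a Gaussian random walk with drift $\mu$. Let $Z_2(n)=n(1-I_n)$, where the $I_n$ are independent Bernoulli variables with means $1/(n\sqrt{\log(n+2)})$. The probability that some $I_n=1$ with $\eta x\le n\le x/\eta$ tends to zero for each $\eta>0$. Hence their Assumption~3.1 holds with $h=1/2$ and $Y_2(t)=t$. Now take $\max(2r,\nu)<r_1<r_2<2$. With probability tending to one, some $I_n=1$ with $\eps^{-r_1}\le n\le\eps^{-r_2}$. The algorithm then stops before $\underline c^2\eps^{-2}$, which it can do only with an interval of length zero. Its coverage therefore tends to zero, and a different rule is needed.

\section{A Sequential Stopping Rule from a Marginal Limit}\label{sec:frame}

The construction has three parts. A pilot stopping time finds the scale $a_\eps$. A plan then runs a finite experiment on that scale. Finally, subsampling selects among plans.

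\subsection{Assumptions}

A \emph{simulator} generates independent runs of a process $(\theta(n),S(n))_{n\ge1}$ in $\RB^2$, at unit cost per step. The coordinate $S$ is an optional scaling statistic, and $S\equiv0$ is allowed. Put $e(x)=(\theta(\lceil x\rceil)-\mu,S(\lceil x\rceil))$.

\begin{asmp}\label{a:marg}
There is a function $A$, regularly varying with index $\beta>0$, such that $A(n)e(n)\tod\xi=(\xi_1,\xi_2)$ and $\PB(\xi=0)<1-\delta$.
\end{asmp}

Nothing is assumed about moments or about dependence within a run, and $\xi$ may have atoms. Replacing $A$ by an asymptotically equivalent function, we take it positive, continuous and strictly increasing on $[1,\infty)$. Then $a_\eps=A^{-1}(1/\eps)$ is regularly varying in $1/\eps$ with index $1/\beta$.

The next assumption is needed only for rules that inspect the same run more than once.

\begin{asmp}\label{a:fdd}
Assumption~\ref{a:marg} holds. As $x\to\infty$, the finite-dimensional distributions of $(A(x)e(xt))_{t>0}$ converge to those of a process $\xi(\cdot)$ that is continuous in probability.
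\end{asmp}

We treat two cases together. In \emph{case $d=1$} we impose Assumption~\ref{a:marg} and put $\xi(t)=t^{-\beta}\xi$. In \emph{case $d=\infty$} we impose Assumption~\ref{a:fdd}. In both cases $\xi(a\,\cdot)$ has the law of $a^{-\beta}\xi(\cdot)$ for every $a>0$.

The convergence \eqref{eq:fclt}, with $Y_2(1)>0$ almost surely, implies both assumptions. Take $\theta(n)=Z_1(n)/n$, $S(n)=\sqrt{Z_2(n)}/n$ and $A(x)=x^{1-h}\ell(x)$. A self-similar c\`adl\`ag process has no fixed jump times. Therefore $M_2$ convergence gives Assumption~\ref{a:fdd}, with $\beta=1-h$ and $\xi(t)=(Y_1(t),\sqrt{Y_2(t)})/t$.

\subsection{A Pilot Stopping Time}

From two independent runs, of lengths $x$ and $2x$, form the discrepancy
\[
D(x)=|\theta(\lceil x\rceil)-\theta'(\lceil2x\rceil)|+|S(\lceil x\rceil)|.
\]
Because the lengths differ, $D$ detects bias as well as noise. Put $\psi(y)=y/(1+y)$ and $\kappa=\delta/2$. Fix an integer $K\ge1$ and let $\rho=2^{1/K}$.

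The \emph{test at $x\ge1$} uses fresh runs. For each integer $i\ge0$ with $4^i\le x$, let $\Psi_i$ be the average of $K^22^i$ independent copies of
\[
\psi\bigl(D(4^{-i}x)/(2^{i^2}\eps)\bigr).
\]
The test \emph{passes} if $\Psi_i\le\kappa$ for all these $i$. Draw $U$ uniformly from $(0,1)$ and perform independent tests at $x=L\rho^{j+U}$ for $j=0,1,\dots$. Let $M_K(\eps)$ be the first $x$ at which the test passes.

The levels $i\ge1$ take the place of condition \eqref{eq:early}. Their total cost is comparable to that of level $0$. If $x$ is far below $a_\eps$, however, a deep level with many replications detects this with high probability. The random phase $U$ removes lattice effects.

\begin{thm}\label{thm:clock}
Under Assumption~\ref{a:marg}, $M_K(\eps)<\infty$ almost surely, and the following hold.
\begin{enumerate}
\item[(a)] $M_K(\eps)/a_\eps\tod V_K$, where $V_K$ has an atomless law on $(0,\infty)$.
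\item[(b)] $\EB M_K(\eps)^2=O(a_\eps^2)$. The tests use $\gamma_KM_K(\eps)+O(\sqrt{M_K(\eps)}+L)$ steps, where $\gamma_K=6K^2/(1-\rho^{-1})$ and the implied constant depends only on $K$.
\item[(c)] There is a constant $v>0$ such that $\EB|V_K-v|\to0$ as $K\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Rules and Plans}

A \emph{rule} $R$ has a finite menu of pairs $(b,t)$, where $b\in\mathbb N$ labels a run and $t>0$ is a length. It is applied to a table $z$ with one entry $z_{b,t}\in\RB^2$ for each pair. The rule reads entries one at a time, each at most once, and it reads at least one.

Let $z^\circ$ be the first coordinate of the first entry read. An entry is \emph{centered} by subtracting $z^\circ$ from its first coordinate. After any list of pairs has been read, the rule either chooses a new pair or stops with an offset $r\in\RB$. For each list, this decision is a Borel function of the centered entries read so far and of one auxiliary uniform variable. The \emph{output} is $O_R(z)=z^\circ+r$. The \emph{cost} $\tau_R(z)$ is the sum over runs of the largest length read. Adding a constant to all first coordinates adds that constant to $O_R$ and leaves $\tau_R$ unchanged.

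Let $\RM_\infty$ be the set of all rules. Let $\RM_1$ consist of those in which each label occurs in only one pair. A \emph{fixed-length rule} reads a single entry and uses the offset $0$. The self-normalized rule of \cite{bgy}, with fixed coefficients and monitored on a finite grid, belongs to $\RM_\infty$.

A \emph{plan} is a tuple $\Pi=(R,K,\Lambda,\sigma)$ with integers $K,\Lambda\ge1$ and $\sigma>0$. For fixed-length rules we also allow $\sigma=0$. To execute $\Pi$ at accuracy $\eps$, compute $M=M_K(\Lambda\eps)$. Then apply $R$ to the table
\[
z_{b,t}=\eps^{-1}\bigl(\theta^{(b)}(\lceil Mt\rceil),S^{(b)}(\lceil Mt\rceil)\bigr)+\sigma\zeta_{b,t}.
\]
The runs are fresh and are simulated only as far as needed. The $\zeta_{b,t}$ are independent standard normal vectors. This added noise, which may be arbitrarily small, replaces continuity assumptions on the limit.

The plan reports the interval of length $\eps$ centered at $\widehat\theta_\Pi(\eps)=\eps O_R(z)$. Let $N_\Pi(\eps)$ count all its steps, including the pilot. Write $\xi^{(b)}(\cdot)$ for independent copies of $\xi(\cdot)$.

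\begin{thm}\label{thm:plan}
In case $d\in\{1,\infty\}$, let $\Pi$ be a plan with $R\in\RM_d$. Put
\[
V=\Lambda^{-1/\beta}V_K,\qquad \Xi^\Pi_{b,t}=V^{-\beta}\xi^{(b)}(t)+\sigma\zeta_{b,t},
\]
with $V_K$, the $\xi^{(b)}$ and $\zeta$ independent. Then $(\widehat\theta_\Pi(\eps)-\mu)/\eps\tod O_R(\Xi^\Pi)$, and this limit has no atom at $\pm1/2$. Hence the coverage tends to $p_\Pi=\PB(|O_R(\Xi^\Pi)|\le1/2)$. Moreover,
\[
\EB N_\Pi(\eps)/a_\eps\to c_\Pi=\EB\bigl[V(\gamma_K+\tau_R(\Xi^\Pi))\bigr]\in(0,\infty),
\qquad \EB N_\Pi(\eps)^2=O(a_\eps^2).
\]
\end{thm}

\subsection{Sequential Subsampling}

The constants $p_\Pi$ and $c_\Pi$ are unknown. Following \cite{bgy}, we learn about them from experiments at a coarser accuracy. A \emph{library} is a sequence of plans $\Pi_1,\Pi_2,\dots$. It \emph{brackets} if $\inf_jp_{\Pi_j}<1-\delta<\sup_jp_{\Pi_j}$.

\begin{algorithm}[H]
\caption{Sequential subsampling over a library}\label{alg}
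\begin{algorithmic}[1]
\REQUIRE Width $\eps$, level $1-\delta$, a library, and an integer $k\ge1$. Put $B=\lceil L^3\rceil$.
\STATE Repeat $B$ times independently: compute $M=M_1(\eps^{3/4})$ and record $\theta(\lceil M\rceil)$ from a fresh run. Let $\widehat\mu$ be a median of these values.
\FOR{$J=1,2,\dots$}
\STATE Execute $\Pi_J$ independently $B$ times at accuracy $\eps^{1/2}$. Let $\widehat p_J$ be the fraction of intervals containing $\widehat\mu$, and let $\widehat c_J$ be the average number of steps.
\STATE Leave the loop if $J\ge k$ and $\min_{j\le J}\widehat p_j\le1-\delta\le\max_{j\le J}\widehat p_j$.
\ENDFOR
\STATE Choose a probability vector $(w_j)_{j\le J}$ minimizing $\sum_jw_j\widehat c_j$ subject to $\sum_jw_j\widehat p_j=1-\delta$. Break ties lexicographically.
\STATE Draw $j$ from $w$. Execute $\Pi_j$ afresh at accuracy $\eps$ and report its interval.
\end{algorithmic}
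If the total number of steps is about to exceed $e^{L^2}$, abort and report $[0,\eps]$.
\end{algorithm}

Let $\CI_k(\eps)$ be the reported interval and $N_k(\eps)$ the total number of steps.

\begin{thm}\label{thm:main}
Let Assumption~\ref{a:marg} hold, and use a bracketing library with rules in $\RM_1$. Then, for every $k\ge1$,
\[
\PB(\mu\in\CI_k(\eps))\to1-\delta,\qquad
0<\liminf_{\eps\to0}\frac{\EB N_k(\eps)}{a_\eps}\le\limsup_{\eps\to0}\frac{\EB N_k(\eps)}{a_\eps}<\infty.
\]
Under Assumption~\ref{a:fdd}, the same holds with rules in $\RM_\infty$.
\end{thm}

Bracketing can be arranged without knowing the simulator. Consider the fixed-length rules with $t\in2^{\mathbb Z}$, and take $K=\Lambda=1$ and $\sigma=0$. Their coverages $\PB(|\xi_1|\le(tV_1)^\beta/2)$ tend to $1$ as $t\to\infty$ and to $\PB(\xi_1=0)$ as $t\to0$. When $S\equiv0$, this library therefore brackets under Assumption~\ref{a:marg}. The reported interval is then the ordinary $\theta(n)\pm\eps/2$ from one final run. The libraries of the next section bracket for every $S$.

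\section{Optimal Cost}\label{sec:cost}

\subsection{Construction of the Library}

For a rule $R$, let $\Xi_{b,t}=\xi^{(b)}(t)$. Put $p(R)=\PB(|O_R(\Xi)|\le1/2)$ and $c(R)=\EB\tau_R(\Xi)$. Define
\[
C_d(p)=\inf\{c(R):R\in\RM_d,\ p(R)\ge p\}\quad(0\le p<1),\qquad C_d^*=C_d(1-\delta).
\]
Thus $C_d^*$ is the cost, in units of $a_\eps$, of an oracle who knows $A$ and the limit law. This oracle may start runs, choose their lengths and stop adaptively, and may use any location-equivariant estimator.

Call a decision function on $\RB^m$ \emph{simple} if its offsets are rational and, for some integer $n$, it is constant outside $[-n,n)^m$ and on each half-open dyadic cube of side $2^{-n}$. There are countably many plans with $R\in\RM_d$, simple decisions, rational lengths and rational $\sigma>0$. Let $\LM_d$ be a fixed enumeration of them. It does not depend on the simulator.

\begin{thm}\label{thm:opt}
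In case $d\in\{1,\infty\}$, the library $\LM_d$ brackets. With this library, $\liminf_{\eps\to0}\EB N_k(\eps)/a_\eps\ge C_d^*$ for every $k$, and
\[
\lim_{k\to\infty}\limsup_{\eps\to0}\frac{\EB N_k(\eps)}{a_\eps}=C_d^*.
\]
\end{thm}

No procedure can guarantee less from the limit theorem, even without equivariance. The \emph{canonical simulator} $(\theta(n),S(n))=(\mu+\xi_1(n),\xi_2(n))$ has limit $\xi(\cdot)$ with $A(x)=x^\beta$.

\begin{thm}\label{thm:lower}
Suppose that a procedure, which may depend on $\beta$ and the law of $\xi(\cdot)$, satisfies $\liminf_{\eps\to0}\PB_\mu(\mu\in\CI(\eps))\ge1-\delta$ on the canonical simulator for every $\mu$. In case $d=1$, suppose also that it fixes the length of each run before starting it and sees only the terminal value. Then, for Lebesgue-almost every $\mu$,
\[
\limsup_{\eps\to0}\EB_\mu N(\eps)/a_\eps\ge C_d^*.
\]
\end{thm}

\subsection{The Value of the Constant}

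\begin{thm}\label{thm:values}
\begin{enumerate}
\item[(a)] Under the hypotheses of \cite[Theorem~3.3]{bgy},
\[
C_\infty^*\le\EB\Phi\le\liminf_{\eps\to0}\EB T(\eps)/a_\eps.
\]
\item[(b)] If $\beta<1/2$, then $C_d^*=0$ for every limit law.
\item[(c)] Suppose that $S\equiv0$, that $\xi_1(\cdot)$ is a centered Gaussian process, and that $1/2\le\beta\le1$. Let $s_1^2=\Var\,\xi_1(1)$. Let $s_\infty^2$ be the infimum of $\Var\sum_iw_i\xi_1(t_i)$ over finite sums with $t_i\in(0,1]$ and $\sum_iw_i=1$. Then
\[
C_d^*=(2s_dq_{1-\delta/2})^{1/\beta},
\]
where $q_{1-\delta/2}$ is the standard normal quantile.
\end{enumerate}
\end{thm}

Part (a) counts only the main run of \cite{bgy}, whereas $N_k$ counts all runs. For a Brownian limit with variance parameter $s^2$, we have $\mathrm{Cov}(\xi_1(t),\xi_1(1))=s^2$ for $t\le1$. Hence $s_1=s_\infty=s$, and (c) gives the Chow--Robbins constant $4s^2q_{1-\delta/2}^2$. The optimality of the fixed sample size in that case is due to Stein and Wald \cite{sw}.

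\subsection{What Cannot Be Improved}

One would like a single procedure that attains $C_d^*$ for all simulators, for every $\beta\ge0$, from one run. Each of these three extensions is false. Call a procedure \emph{valid} on a simulator if $\liminf_{\eps\to0}\PB(\mu\in\CI(\eps))\ge1-\delta$.

\begin{thm}\label{thm:no}
\begin{enumerate}
\item[(a)] Fix $\alpha\in(1,2)$. Consider sample means of positive i.i.d.\ variables whose tail is regularly varying with index $-\alpha$; all of these have $C_d^*=0$. A procedure valid on all of them satisfies $\liminf_{\eps\to0}\EB N(\eps)/a_\eps>0$ on at least one, even if it sees the individual observations.
\item[(b)] Allow $\beta=0$ in Assumption~\ref{a:fdd}, with $A(x)\to\infty$. For every procedure there is such a simulator with $\liminf_{\eps\to0}\PB(\mu\in\CI(\eps))=0$.
\item[(c)] Let $\delta<1/2$ and $A(x)=x^\beta$, with $\beta>0$ known. No procedure that uses a single run is valid with $N(\eps)=O_\PB(a_\eps)$ on all simulators satisfying Assumption~\ref{a:marg} with this $A$.
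\end{enumerate}
\end{thm}

\section{Examples}\label{sec:eg}

In each example we take $S\equiv0$. There is no scaling process to construct and no early-stopping condition to check.

\subsection{Moving Average Process}
Let $X_n=\sum_{i\ge0}\varphi^i\chi_{n-i}$ with $|\varphi|<1$. The $\chi_i$ are i.i.d.\ in the domain of attraction of an $\alpha$-stable law, where $1<\alpha<2$. The identity
\[
(1-\varphi)\sum_{i=1}^n(X_i-\EB X_0)=\sum_{i=1}^n(\chi_i-\EB\chi_0)+\varphi(X_0-X_n)
\]
gives Assumption~\ref{a:fdd} for the sample mean, with $\beta=1-1/\alpha$. Thus Theorem~\ref{thm:main} applies and $C_d^*=0$. Theorem~5.1 of \cite{bgy} is restricted to $\varphi>0$.

\subsection{Stochastic Approximation}
Let $\theta(n+1)=\theta(n)-(n+1)^{-\varrho}(\theta(n)-\mu+\chi_{n+1})$, where $1/2<\varrho<1$. The initial value is fixed, and the $\chi_n$ are i.i.d.\ standard normal. Then $n^{\varrho/2}(\theta(n)-\mu)\tod N(0,1/2)$ \cite{fabian}, so Theorem~\ref{thm:main} applies to the last iterate. For $0<s<t$, the product $\prod_{xs<n\le xt}(1-n^{-\varrho})$ tends to zero as $x\to\infty$. The normalized errors at times $xs$ and $xt$ are therefore asymptotically independent, and there is no c\`adl\`ag limit as in \eqref{eq:fclt}.

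\subsection{M/G/1 Queueing System}
Consider a stable M/G/1 queue whose service-time tail is regularly varying with index $-\alpha$, where $2<\alpha<4$. By \cite[Theorem~5.4]{bgy}, the centered and rescaled cumulative delay converges in $M_1$ to an $\alpha/2$-stable L\'evy process, with $h=2/\alpha$. Hence the average delay satisfies Assumption~\ref{a:fdd} with $\beta=1-2/\alpha<1/2$, and again $C_d^*=0$.

\section{Proofs}\label{sec:proofs}

We use two standard facts \cite[Theorems~1.5.2 and~1.5.6]{bgt}. First, $A(xt)/A(x)\to t^\beta$ locally uniformly in $t>0$. Second, Potter's bound gives $A(x)/A(y)\le2(x/y)^{\beta/2}$ for $y\ge x$ and all sufficiently large $x$.

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:D}
Let $\xi'$ be an independent copy of $\xi$. As $x\to\infty$,
\[
A(x)D(x)\tod D_\infty=|\xi_1-2^{-\beta}\xi_1'|+|\xi_2|,
\]
and the family $\{A(x)D(x):x\ge1\}$ is tight. The function $m(u)=\EB\psi(D_\infty/u)$ is continuous and strictly decreasing, and $m(q)=\kappa$ for a unique $q>0$.
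\end{lem}
\begin{proof}
The convergence is immediate. Tightness follows because $D(x)$ has only finitely many laws on a bounded range of $x$. The events
\[
\{\xi_2=0,\ \xi_1=2^{-\beta}\xi_1'\}\quad\text{and}\quad\{\xi_2'=0,\ \xi_1'=2^{-\beta}\xi_1\}
\]
both have probability $\PB(D_\infty=0)$, and together they force $\xi=0$. Hence $2\PB(D_\infty=0)-1<1-\delta$, which says that $\PB(D_\infty>0)>\kappa$. Finally, $m$ decreases continuously and strictly from $\PB(D_\infty>0)$ to $0$.
\end{proof}

\begin{lem}\label{lem:test}
Let $\pi_\eps(x)$ be the probability that the test at $x$ passes.
\begin{enumerate}
\item[(i)] For each $\eps$, $\pi_\eps(x)\to1$ as $x\to\infty$. There is $T<\infty$ such that $\pi_\eps(x)\ge7/8$ for all small $\eps$ and all $x\ge Ta_\eps$.
\item[(ii)] There are $C,t_0>0$ and an increasing function $\phi\ge0$ with $\int_0^{t_0}\phi(t)\,dt/t<\infty$, all independent of $K$, such that for small $\eps$,
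\[
\pi_\eps(x)\le CK^{-2}\bigl(x^{-1/4}+\phi(x/a_\eps)\bigr),\qquad L\le x\le t_0a_\eps.
\]
\item[(iii)] There is a function $\pi$ with $\pi_\eps(ta_\eps)\to\pi(t)$ for all but countably many $t>0$.
\item[(iv)] There is $v>0$ such that, for each $s\in(0,1)$, both $\sup_{t\le(1-s)v}\pi(t)$ and $\sup_{t\ge(1+s)v}(1-\pi(t))$ are $O(K^{-2})$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y_i=4^{-i}x\ge1$ and $u_i=2^{i^2}\eps A(y_i)$. Then $\Psi_i$ averages copies of $\psi(A(y_i)D(y_i)/u_i)$. Choose $C_A$ with $A(4y)\le C_AA(y)$ for all $y\ge1$. We have
\begin{equation}\label{eq:u}
2^{i^2}C_A^{-i}\eps A(x)\le u_i\le2^{i^2}\eps A(x).
\end{equation}
By tightness, $\bar m(u)=\sup_{y\ge1}\EB\psi(A(y)D(y)/u)$ tends to $0$ as $u\to\infty$. A variable in $[0,1]$ has variance at most its mean. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:cheb}
\PB(\Psi_i>\kappa)\le4\kappa^{-2}2^{-i}\bar m(u_i)\qquad\text{whenever }\bar m(u_i)\le\kappa/2.
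\end{equation}

(i) We have $\min_i2^{i^2}C_A^{-i}>0$. By \eqref{eq:u} and \eqref{eq:cheb}, $\pi_\eps(x)\to1$ uniformly as $\eps A(x)\to\infty$. Both claims follow, since $A$ increases and $\eps A(Ta_\eps)\to T^\beta$.

(ii) Since $m(q/2)>\kappa$, there are $g>0$ and $y_*$ such that $\EB\psi(A(y)D(y)/u)\ge\kappa+g$ for $y\ge y_*$ and $u\le q/2$. Choose $t_0<1$ with $2t_0^{\beta/2}\le q/2$. For small $\eps$ and $L\le x=ta_\eps\le t_0a_\eps$, we have $\sqrt x\ge y_*$ and $\eps A(x)\le2t^{\beta/2}$.

Let $i\ge0$ be the largest integer with $4^i\le\sqrt x$ and $2^{i^2}\le qt^{-\beta/2}/4$. Then $y_i\ge y_*$ and $u_i\le q/2$. By Chebyshev's inequality,
\[
\pi_\eps(x)\le\PB(\Psi_i\le\kappa)\le g^{-2}K^{-2}2^{-i}.
\]
Maximality of $i$ gives $2^{-i}\le2(x^{-1/4}+\phi(t))$, where
\[
\phi(t)=2^{-\sqrt{\log_2(qt^{-\beta/2}/4)}}.
\]
This function has the required properties.

(iii) Put $\omega_i(t)=2^{i^2}(4^{-i}t)^\beta$. For $x=ta_\eps$ and fixed $i$, we have $u_i\to\omega_i(t)$. Hence $\Psi_i\tod\Psi_i^\infty(t)$, the average of $K^22^i$ independent copies of $\psi(D_\infty/\omega_i(t))$.

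For a fixed sample of $D_\infty$, the function $\Psi_i^\infty(\cdot)$ is either identically zero or strictly decreasing. The events $\{\Psi_i^\infty(t)=\kappa\}$ are therefore disjoint for different $t$. Outside a countable set of $t$, they are null for every $i$.

By \eqref{eq:u} and \eqref{eq:cheb}, for large $i_0$ and small $\eps$, the probability of a failure at some level $i>i_0$ is at most $2\kappa^{-1}2^{-i_0}$. The levels are independent, so (iii) holds with $\pi(t)=\prod_{i\ge0}\PB(\Psi_i^\infty(t)\le\kappa)$.

(iv) Define $v$ by $\min_i\omega_i(v)=q$, so that $\min_i\omega_i(t)=q(t/v)^\beta$. If $t\le(1-s)v$, some $\Psi_i^\infty(t)$ has mean at least $m(q(1-s)^\beta)>\kappa$. If $t\ge(1+s)v$, all of them have mean at most $m(q(1+s)^\beta)<\kappa$. Their variances are at most $K^{-2}2^{-i}$. Apply Chebyshev's inequality, summing over $i$ in the second case.
\end{proof}

\begin{lem}\label{lem:convex}
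The function $C_d$ is finite and convex on $[0,1)$, and hence continuous on $(0,1)$. There is a constant $\lambda$ such that $c(R)\ge C_d^*+\lambda(p(R)-1+\delta)$ for every $R\in\RM_d$.
\end{lem}
\begin{proof}
Long fixed-length rules have coverage close to one, which gives finiteness. A random choice between two rules with disjoint labels is again a rule in $\RM_d$, which gives convexity. Take a supporting line at $1-\delta$. If $p(R)=1$, use $c(R)\ge C_d(p)$ and let $p\uparrow1$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:frame}}

\subsubsection{Proof of Theorem~\ref{thm:clock}}
Write $M=M_K(\eps)$. It is finite by Lemma~\ref{lem:test}(i). For small $\eps$, the interval $[Ta_\eps,Ta_\eps\rho^l)$ contains $l$ test points. Thus
\begin{equation}\label{eq:tail}
\PB(M>Ta_\eps\rho^l)\le8^{-l},\qquad l\ge0.
\end{equation}

\paragraph{Proof of (a).} The fractional part of $U+\log_\rho(L/a_\eps)$ is uniform. Therefore
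\[
\PB(M>ta_\eps)=\int_0^1\prod_{j\in\mathbb Z:\ L/a_\eps\le\rho^{j+u}\le t}\bigl(1-\pi_\eps(\rho^{j+u}a_\eps)\bigr)\,du.
\]
Let $\eta\le t_0/\rho$. By Lemma~\ref{lem:test}(ii), the sum of $\pi_\eps$ over the test points up to $\eta a_\eps$ is, uniformly in $u$,
\[
O\Bigl(L^{-1/4}+\int_0^{\rho\eta}\phi(s)\,\frac{ds}s\Bigr).
\]
This vanishes as $\eps\to0$ and then $\eta\to0$. Together with \eqref{eq:tail}, it shows that $M/a_\eps$ is tight in $(0,\infty)$.

For almost every $u$, the finitely many remaining factors converge, by Lemma~\ref{lem:test}(iii). Hence $M/a_\eps\tod V_K$, where, at continuity points,
\begin{equation}\label{eq:V}
\PB(V_K>t)=\int_0^1\prod_{j\in\mathbb Z:\ \rho^{j+u}\le t}\bigl(1-\pi(\rho^{j+u})\bigr)\,du.
\end{equation}
The variable $\log_\rho(M/a_\eps)$ is uniform modulo one. The same is then true of $\log_\rho V_K$, so $V_K$ has no atoms.

\paragraph{Proof of (b).} The moment bound follows from \eqref{eq:tail}, since $\rho^2\le4$. The test at $x$ uses
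\[
K^2\sum_{i:\,4^i\le x}2^i\bigl(3\cdot4^{-i}x+O(1)\bigr)=6K^2x+O(K^2\sqrt x)
\]
steps. Sum this over the geometric sequence of test points up to $M$.

\paragraph{Proof of (c).} Fix $s\in(0,1)$. Lemma~\ref{lem:test}(ii) and (iii) give $\pi\le CK^{-2}\phi$ almost everywhere on $(0,t_0]$. By \eqref{eq:V} and Lemma~\ref{lem:test}(iv),
\[
\PB(V_K\le(1-s)v)\le\frac K{\log2}\int_0^{(1-s)v}\pi(t)\,\frac{dt}t=O(K^{-1}).
\]
They also give $\PB(V_K>(1+s)v\rho^l)\le(C_sK^{-2})^l$ for $l\ge1$, with $C_s$ independent of $K$. Hence $\EB(V_K-(1+s)v\rho)_+\to0$. Since $\rho\to1$ and $s$ is arbitrary, $V_K\to v$ in $L^1$.\qed

\subsubsection{Proof of Theorem~\ref{thm:plan}}
By equivariance we may subtract $\mu/\eps$ from all first coordinates. The table becomes $\eps^{-1}e^{(b)}(Mt)+\sigma\zeta_{b,t}$.

As $x\to\infty$, the table $(A(x)e^{(b)}(xt))$ converges in law to $(\xi^{(b)}(t))$. For $d=1$ this needs only Assumption~\ref{a:marg}, because the entries are independent. The pilot time $M$ is independent of these runs. It satisfies $M\ge L_{\Lambda\eps}\to\infty$ and $M/a_\eps\tod V$. Also, $\eps A(M)-(M/a_\eps)^\beta\to0$ in probability. Thus
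\begin{equation}\label{eq:joint}
\Bigl(M/a_\eps,\ \bigl(\eps^{-1}e^{(b)}(Mt)\bigr)_{b,t}\Bigr)\tod\Bigl(V,\ \bigl(V^{-\beta}\xi^{(b)}(t)\bigr)_{b,t}\Bigr).
\end{equation}
By Theorem~\ref{thm:clock}(b), $M/a_\eps$ is bounded in $L^2$ and
\[
N_\Pi(\eps)=M(\gamma_K+\tau_R)+O(\sqrt M+L).
\]
Since $\tau_R$ is bounded, this gives the second-moment bound.

Let $\sigma>0$. For bounded Borel $f$, the function $z\mapsto\EB f(z+\sigma\zeta)$ is bounded and continuous. Apply this to $f=\mathbf 1\{O_R\le y\}$ and to $f=\tau_R$, averaged over the auxiliary variable. Then \eqref{eq:joint} and uniform integrability give both asserted limits.

Let $\bar\zeta$ be the average of the first coordinates of $\zeta$ over the menu. It is Gaussian and independent of the deviations from it. By equivariance, $O_R(\Xi^\Pi)$ is the sum of $\sigma\bar\zeta$ and a variable independent of $\bar\zeta$. So it has no atoms.

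For a fixed-length rule with $\sigma=0$, both limits follow directly from \eqref{eq:joint} and uniform integrability. The variable $V^{-\beta}\xi_1(t)$ has no atom away from zero, because $V$ is atomless and independent of $\xi_1(t)$.\qed

\subsubsection{Proof of Theorem~\ref{thm:main}}
Write $p_j=p_{\Pi_j}$ and $c_j=c_{\Pi_j}$. Choose $J_0\ge k$ with $\min_{j\le J_0}p_j<1-\delta<\max_{j\le J_0}p_j$. We first ignore the instruction to abort, and generate $\widehat p_j$ and $\widehat c_j$ for all $j$.

\paragraph{Calibration.} By Theorem~\ref{thm:plan}, each value recorded in line~1 is $\mu+O_\PB(\eps^{3/4})$. For small $\eps$ it is within $\eps^{2/3}$ of $\mu$ with probability at least $3/4$. Hoeffding's inequality gives $\PB(|\widehat\mu-\mu|>\eps^{2/3})\le e^{-B/8}$.

When $|\widehat\mu-\mu|\le\eps^{2/3}$, the number $\widehat p_j$ lies between the empirical frequencies of the two events
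\[
\bigl\{|\widehat\theta_{\Pi_j}(\eps^{1/2})-\mu|/\eps^{1/2}\le\tfrac12\pm\eps^{1/6}\bigr\}.
\]
Both events have probability tending to $p_j$, since the limit has no atom at $\pm1/2$. Apply Hoeffding's inequality again. For each $\eta>0$ there is $g>0$ such that, for small $\eps$,
\begin{equation}\label{eq:cal}
\PB\Bigl(\max_{j\le J_0}|\widehat p_j-p_j|>\eta\Bigr)\le e^{-gL^3}.
\end{equation}
In particular, the event $G=\{J\le J_0\}$ satisfies $e^{L^2}\PB(G^c)\to0$. By Theorem~\ref{thm:plan} and Chebyshev's inequality, we also have
\begin{equation}\label{eq:chat}
\widehat c_j/a_{\sqrt\eps}\to c_j\quad\text{in probability},\qquad j\le J_0.
\end{equation}

\paragraph{Cost.} Line~1 and the first $J_0$ rounds of the loop have expected cost $O(Ba_{\eps^{3/4}})=o(a_\eps)$. Let $N'$ be the cost of the final execution. Conditioning on the calibration gives
\[
\EB[N';G]=a_\eps\Bigl(\EB\Bigl[\sum_jw_jc_j;G\Bigr]+o(1)\Bigr),\qquad\EB[(N')^2;G]=O(a_\eps^2).
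\]
Since $a_\eps=o(e^{L^2})$, Markov's inequality shows that the algorithm aborts with probability $o(1)$. By the Cauchy--Schwarz inequality, aborting changes the expected cost on $G$ by $o(a_\eps)$. The expected cost on $G^c$ is at most $e^{L^2}\PB(G^c)\to0$. Therefore
\begin{equation}\label{eq:cost}
\EB N_k(\eps)/a_\eps=\EB\Bigl[\sum_jw_jc_j;G\Bigr]+o(1).
\end{equation}
On $G$ the sum lies between $\min_{j\le J_0}c_j>0$ and $\max_{j\le J_0}c_j<\infty$. This proves the cost assertion.

\paragraph{Coverage.} In the same way,
\[
\PB(\mu\in\CI_k(\eps))=\EB\Bigl[\sum_jw_jp_j;G\Bigr]+o(1).
\]
The right side tends to $1-\delta$, by \eqref{eq:cal} and the constraint $\sum_jw_j\widehat p_j=1-\delta$.\qed

\subsection{Proofs for Section~\ref{sec:cost}}

\begin{lem}\label{lem:dense}
Let $R\in\RM_d$ and $\eta>0$. Then $\LM_d$ contains a plan with $p_\Pi\ge p(R)-\eta$ and $c_\Pi\le c(R)+\eta$. It also contains a plan with $p_\Pi\le\eta$ and $c_\Pi\le\eta$.
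\end{lem}
\begin{proof}
For the second claim, read one entry, take $\Lambda$ large, and then take the offset large. We prove the first claim in three steps.

\emph{Creating slack.} Choose $a>1$ with $ac(R)\le c(R)+\eta/2$. Let $R'$ read at lengths $at$, give the readings multiplied by $a^\beta$ to $R$, and divide the output by $a^\beta$. Let $\Xi$ be the limit table on the menu of $R'$. By self-similarity, $c(R')=ac(R)$ and
\[
\PB\bigl(|O_{R'}(\Xi)|\le\tfrac12-2s\bigr)=p(R),\qquad s=(1-a^{-\beta})/4>0.
\]

\emph{Simplifying the decisions.} Fix $\eta'\in(0,1)$. There are finitely many lists of pairs. For each list, let $X$ be the random vector formed by the auxiliary variable and the centered entries of $\Xi$ on that list.

Replace the offset by a finitely valued rational function that is within $s$ of it outside an event of arbitrarily small probability. The decision now takes finitely many values. Choose compact subsets of their preimages whose union contains $X$ with probability arbitrarily close to one. In the maximum norm, these sets are more than $4r$ apart for some $r>0$.

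Take a dyadic grid of side less than $r$ on a box containing their closed $r$-neighborhoods. Each cube meets at most one neighborhood, and we assign it the corresponding decision. Elsewhere we assign any permitted decision.

Doing this for every list gives a rule $R''$ with simple decisions, a number $s'\in(0,s)$, and an event of probability at least $1-\eta'$ on which the following holds. For every table $z$ with $\|z-\Xi\|_\infty\le s'$, the rule $R''$ reads the same pairs on $z$ as $R'$ does on $\Xi$, and $|O_{R''}(z)-O_{R'}(\Xi)|\le2s$.

\emph{Choosing the plan.} Replace the lengths $t$ of $R''$ by rationals $\tilde t$, keeping distinct lengths distinct. Put $t'=\Lambda^{-1/\beta}v\tilde t$. Jointly with $V_K$, the limit table of the resulting plan has the law of
\[
z_{b,t}=(V_K/v)^{-\beta}\xi^{(b)}(t')+\sigma\zeta_{b,t}.
\]
Its limiting cost is $\gamma_K\Lambda^{-1/\beta}\EB V_K+\EB[(V_K/v)\tau']$, where $\tau'$ is computed with the lengths $t'$.

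Choose first $K$ large, then $\Lambda$ large, then each $\tilde t$ so that $t'$ is close to $t$, and finally a small rational $\sigma$. By Theorem~\ref{thm:clock}(c) and continuity in probability, we can make each of
\[
\EB|V_K/v-1|,\qquad\gamma_K\Lambda^{-1/\beta}\EB V_K,\qquad\max|t'-t|,\qquad\PB(\|z-\Xi\|_\infty>s')
\]
at most $\eta'$. Then $p_\Pi\ge p(R)-2\eta'$ and $c_\Pi\le c(R')+C\eta'$, where $C$ depends only on the menu of $R'$. Take $\eta'$ small.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:opt}}
Fix $\eta>0$. Lemmas~\ref{lem:convex} and~\ref{lem:dense} give indices $j_0,j_1$ with $p_{j_0}<1-\delta<p_{j_1}$ and $c_{j_0},c_{j_1}\le C_d^*+\eta$. In particular, $\LM_d$ brackets.

Let $k\ge\max(j_0,j_1)$. With probability tending to one, a mixture of these two plans is feasible in Algorithm~\ref{alg}. In that case $\sum_jw_j\widehat c_j\le\max(\widehat c_{j_0},\widehat c_{j_1})$. By \eqref{eq:chat} and \eqref{eq:cost}, $\limsup\EB N_k(\eps)/a_\eps\le C_d^*+\eta$.

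For the lower bound, condition a plan's limit on $V=a$. The table then has the law of $\xi^{(b)}(at)+\sigma\zeta_{b,t}$. The plan therefore acts as a rule in $\RM_d$ with lengths $at$, which generates $\zeta$ from its auxiliary variable. Apply Lemma~\ref{lem:convex} and average over $V$. This gives $c_j\ge C_d^*+\lambda(p_j-1+\delta)$ for all $j$. Substitute into \eqref{eq:cost} and use $\EB[\sum_jw_jp_j;G]\to1-\delta$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lower}}
We work along $\eps=1/n$, with $a_\eps=\eps^{-1/\beta}$. Suppose that the upper limit is less than some $C<C_d^*$ on a set of positive measure. Fix a small $\eta>0$. There is a bounded Borel set $E$ of positive measure such that, for all large $n$ and all $\mu\in E$, the coverage is at least $1-\delta-\eta$ and $\EB_\mu N\le Ca_\eps$.

Halt the procedure before it exceeds $a_\eps/\eta$ steps. On $E$ this lowers the coverage by at most $C\eta$. The halted procedure needs only a finite menu. In case $d=1$, we give runs of different lengths different labels.

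Define a rule in $\RM_d$ as follows. Read a separate run at length $\eta$, with first coordinate $z^\circ$. Draw $Q$ uniformly from $E$. Answer the procedure's request for step $i$ of run $b$ by
\[
(Q-\eps z^\circ,0)+\eps z_{b,i/a_\eps}.
\]
If the reported interval has midpoint $y$, output $z^\circ+(y-Q)/\eps$.

By self-similarity, on the table $\Xi$ the procedure faces the canonical simulator with mean $\mu'=Q-\eps z^\circ$, and $\mu'$ is independent of its errors. The output equals $(y-\mu')/\eps$. Translation is continuous in $L^1$, so the law of $\mu'$ converges in total variation to that of $Q$.

The rule therefore has coverage at least $1-\delta-(1+C)\eta-o(1)$. Its cost is bounded by $\eta+1/\eta$, so its expected cost is at most $\eta+C+o(1)$. Let $n\to\infty$ and then $\eta\to0$. Continuity of $C_d$ gives $C_d^*\le C$, a contradiction.\qed

\subsubsection{Proof of Theorem~\ref{thm:values}}

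\paragraph{Proof of (a).} The second inequality follows from $T(\eps)/a_\eps\tod\Phi$ and Fatou's lemma. For the first, let $\Phi_n$ be the first $t\in2^{-n}\mathbb N$ with $c^*\xi_2(t)<1$. Right-continuity gives $\Phi_n\downarrow\Phi$.

Fix an integer $H$. Consider the rule that monitors one run on this grid, stops at $t=\Phi_n\wedge H$, and outputs $\xi_1(t)-(c_l+c_u)\xi_2(t)/2$. Its expected cost tends to $\EB(\Phi\wedge H)\le\EB\Phi$.

On $\{\Phi<H,\ c_l<W<c_u\}$, for all large $n$ we have $\Phi_n<H$ and $c_l<\xi_1(\Phi_n)/\xi_2(\Phi_n)<c_u$. The output then has absolute value at most $c^*\xi_2(\Phi_n)/2<1/2$. Thus the lower limit of the coverage is at least $1-\delta-\PB(\Phi\ge H)$. Let $H\to\infty$ and use continuity of $C_\infty$.

\paragraph{Proof of (b).} Let $f(u)=\EB\arctan(\xi_1-u)$, so that $f'(0)<0$. Read $n$ independent runs at length $t$, with first coordinates $y_1,\dots,y_n$. Output the unique $y$ such that
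\[
\frac1n\sum_{b=1}^n\arctan\bigl(t^\beta(y_b-y)\bigr)=f(0).
\]
This is a rule in $\RM_1\subset\RM_\infty$. On $\Xi$, the variables $t^\beta y_b$ are independent copies of $\xi_1$.

The left side is decreasing in $y$. Suppose that the root lies outside $[-1/2,1/2]$. Then at one of the points $\pm1/2$, the left side differs from its mean by at least $|f(\pm t^\beta/2)-f(0)|$. For small $t$ this gap is at least $|f'(0)|t^\beta/4$.

By Chebyshev's inequality, the probability of this event is at most $C/(nt^{2\beta})$, where $C$ depends only on $f'(0)$. With $n=\lceil Ct^{-2\beta}/\delta\rceil$, the coverage is at least $1-\delta$. The cost $nt=O(t^{1-2\beta})$ tends to zero as $t\to0$.

\paragraph{Proof of (c).} For the upper bound, use one run of length $t$ and a nearly optimal combination $\sum_iw_i\xi_1(tt_i)$. Its variance is arbitrarily close to $s_d^2t^{-2\beta}$.

For the lower bound we may assume $s_d>0$. Fix $R\in\RM_d$ and a list of pairs. Let $t_b$ be the largest listed length on run $b$, and let $\tau=\sum_bt_b$. Among linear combinations of the listed first coordinates with weights summing to one, let $Z$ have least variance. Then $Z$ is uncorrelated with the centered entries, and hence independent of them. If $w_b$ is its total weight on run $b$, then
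\[
\Var Z\ge s_d^2\sum_bw_b^2t_b^{-2\beta}\ge s_d^2\Big/\sum_bt_b^{2\beta}\ge s_d^2\tau^{-2\beta}.
\]
The second step is the Cauchy--Schwarz inequality, and the third uses $2\beta\ge1$.

The auxiliary variable and the centered entries determine whether $R$ stops after exactly this list. On that event they also determine $O_R-Z$. The conditional coverage on that event is therefore at most
\[
F(\tau)=\PB\bigl(|N(0,1)|\le\tau^\beta/(2s_d)\bigr).
\]
Since $\beta\le1$, the function $F$ is concave. Summing over lists and using Jensen's inequality gives $p(R)\le F(c(R))$, which is the lower bound.\qed

\subsubsection{Proof of Theorem~\ref{thm:no}}

\paragraph{Proof of (a).} Put $h=1/\alpha$. Let $\mathcal G$ be the open ball of radius $(1-h)/2$ about zero in $C_0([0,\infty))$. For $g\in\mathcal G$, let the observations have the law of $Q_g(E)$, where $E$ is standard exponential and
\[
Q_g(s)=\exp\Bigl(hs+\int_0^sg(u)\,du\Bigr).
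\]
The function $x\mapsto Q_g(\log x)$ is increasing and regularly varying with index $h$. An observation exceeds it with probability $1/x$. So the tail is regularly varying with index $-\alpha$. The stable limit theorem gives Assumption~\ref{a:fdd} with $A_g(x)=x/Q_g(\log x)$ and $\beta=1-h<1/2$.

The mean $\mu(g)=\int_0^\infty Q_g(s)e^{-s}ds$ is continuous in $g$, by dominated convergence. The law of one observation is continuous in total variation, by Scheff\'e's lemma. Since the procedure stops almost surely and reports a closed interval, its coverage at fixed $\eps$ is upper semicontinuous in $g$.

Put $p=(1-\delta)/2$. The sets
\[
\mathcal G_n=\{g:\text{the coverage is at least }p\text{ for all }\eps\le1/n\}
\]
are closed in $\mathcal G$ and cover it. By Baire's theorem, some $\mathcal G_n$ contains a closed ball, say with center $g$ and radius $\eta>0$. We prove the claim for this $g$, with $a_\eps=A_g^{-1}(1/\eps)$.

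Fix an integer $m\ge4/p$. Let $\phi_s$ be the tent function of height one on $[s,s+2]$, and put $g_i=g+(i\eta/m)\phi_s$ for $1\le i\le m$. Then $Q_{g_i}=Q_g$ on $[0,s]$. The difference $Q_{g_{i+1}}-Q_{g_i}$ is nonnegative, and it is at least $(\eta/m)Q_g(s)$ on $[s+2,\infty)$. Hence
\[
\mu(g_{i+1})-\mu(g_i)\ge\frac{\eta e^{-2}}{mA_g(e^s)}.
\]
Take $e^s=ta_\eps$, where $t>0$ is fixed with $\eta e^{-2}t^{-\beta}>m$. For small $\eps$, the $m$ means are then more than $\eps$ apart.

Couple all these models through the same exponentials and the same randomization. Let $n_\eps=\lfloor pta_\eps/4\rfloor$. Let $H$ be the event that $N(\eps)\le n_\eps$ under $g$ and that the first $n_\eps$ exponentials are at most $s$. On $H$ all models report the same interval, which contains at most one $\mu(g_i)$. Consequently,
\[
p\le\frac1m+\PB(H^c)\le\frac p4+\PB_g(N(\eps)>n_\eps)+n_\eps e^{-s}\le\frac p2+\PB_g(N(\eps)>n_\eps).
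\]
It follows that $\liminf\EB_gN(\eps)/a_\eps\ge p^2t/8$.

\paragraph{Proof of (b).} For positive summable $v_j$ and $l_j\ge1$, consider the deterministic simulator
\[
\theta(n)=\sum_jv_j\Bigl(1-\frac{l_j}{\log(n+2)}\Bigr)_+,\qquad\mu=\sum_jv_j,\qquad S\equiv0.
\]
Define $A$ by $1/A(x)=\sum_jv_j\min\{1,l_j/\log(x+2)\}$. Then $A$ is nondecreasing and unbounded, while $A(x)/\log(x+2)$ is nonincreasing. So $A$ is slowly varying, and $A(n)(\theta(n)-\mu)=-1$.

Put $\eps_i=1/(6^ii!)$, so that $\sum_{j>i}3j\eps_j\le\eps_i$. Start with $v_1=l_1=1$. Given the first $i$ terms, let $\mu_i=v_1+\dots+v_i$, and run the procedure at accuracy $\eps_i$ on the simulator with only those terms. Choose $n_i$ with $\PB(N>n_i)\le1/i$.

The reported interval meets at most one of the sets $\mu_i+[3u\eps_i,(3u+1)\eps_i]$, $u=1,\dots,i$. Choose $u$ whose set is met with probability at most $1/i$. Put $v_{i+1}=3u\eps_i$ and $l_{i+1}=\max\{l_i,\log(n_i+2)\}$.

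The final simulator agrees with the $i$-term simulator up to time $n_i$, and its $\mu$ lies in the chosen set. Its coverage at $\eps_i$ is therefore at most $2/i$.

\paragraph{Proof of (c).} Suppose that such a procedure exists. We show that validity forces it to wait for jumps that it cannot predict. Choose $G>0$ with $w=(2+1/(2G))^{-1}>\delta$, and put $p=(1-\delta/w)/5$.

\emph{A family of simulators.} Let $\chi_n$ be uniform on $[-G,G]$, let $U_l$ be uniform on $(0,1)$, and let $\log_2n_l$ be uniform on the integers in $[4^l,2\cdot4^l]$, all independently. For a sequence $\mathbf H=(H_l)$ with $0\le H_l\le l$, put $S\equiv0$ and
\[
\theta(n)=\mu+n^{-\beta}\chi_n-\sum_{l:\,n_l>n}\Delta_l,\qquad\Delta_l=n_l^{-\beta}H_l^{U_l}.
\]
The quantity $\EB[n^\beta\Delta_l;n_l>n]$ is $O(l4^{-l})$ uniformly in $n$, and it vanishes for large $n$. So $n^\beta(\theta(n)-\mu)\tod\chi_1$, and Assumption~\ref{a:marg} holds. Let $\PB_{\mathbf H}$ denote this model with $\mu$ drawn independently and uniformly from $(0,1)$. By bounded convergence,
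\begin{equation}\label{eq:tight}
\PB_{\mathbf H}\bigl(N(\eps_i)\ge T_ia_{\eps_i}\bigr)\to0\qquad\text{whenever }\eps_i\to0\text{ and }T_i\to\infty.
\end{equation}

\emph{Coverage at the jump times.} Let $H_l=H$ for all large $l$, where $H>1$ is so large that $\log(1+H^p)\le2p\log H$. Fix $\mu$ and the times $(n_l)$. For large $n$, the normalized error is $\chi_n-r_nH^{U_{l(n)}}+o(1)$, where the index $l(n)$ and the number $r_n\in(0,1)$ are deterministic.

Let $\nu_n$ be the law of $\chi_1-r_nH^{U_1}$. On $[1,\infty)$, the law of $r_nH^{U_1}$ is dominated by that of $H^{U_1}$. Hence
\[
\nu_n\le\nu:=\mathrm{Law}(\chi_1-H^{U_1})+(2G)^{-1}\mathrm{Leb}|_{[-G-1,G]},
\]
and $\nu$ has mass $1/w$.

Consider the simulator that follows the above path with probability $w$. Otherwise it uses independent normalized errors with laws $w(\nu-\nu_n)/(1-w)$ for large $n$. It satisfies Assumption~\ref{a:marg} with the atomless limit $w\nu$. Validity on this simulator forces the coverage on the first component to have lower limit at least $1-\delta/w=5p$. Now average over $\mu$ and $(n_l)$. With $\eps_l=H^pn_l^{-\beta}$, Fatou's lemma gives
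\[
\liminf_{l\to\infty}\PB_{\mathbf H}(\mu\in\CI(\eps_l))\ge5p.
\]

\emph{The procedure must wait.} Let $\mu_l=\mu-\sum_{j\ge l}\Delta_j$. The sum has a deterministic bound that tends to zero as $l\to\infty$. At a total variation cost $o(1)$, we may therefore take $\mu_l$ uniform on $(0,1)$ and independent of all $\chi_n$, $U_j$ and $n_j$.

Under this modified law, $U_l$ is independent of the data before time $n_l$, of the jump times and of the other $U_j$. An interval of length $H^p$ contains $H^{U_l}$ with probability at most $\log(1+H^p)/\log H\le2p$. So the probability of covering $\mu$ with $N(\eps_l)<n_l$ is at most $2p$. Hence $N(\eps_l)\ge n_l$ with probability at least $3p-o(1)$.

Let $\mathbf H^{(l)}$ be $\mathbf H$ with all entries from index $l$ on replaced by zero. Under the modified law, given $n_l=n$, the data before time $n$ have the same law as under $\PB_{\mathbf H^{(l)}}$. Thus, for every large $l$, there is a deterministic $n\ge2^{4^l}$ such that
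\[
\PB_{\mathbf H^{(l)}}\bigl(N(\eps)\ge H^{p/\beta}a_\eps\bigr)\ge2p,\qquad\eps=H^pn^{-\beta}.
\]

This event depends only on the data before time $n$. By the same total variation bound, it has probability at least $p$ under every sequence that agrees with $\mathbf H^{(l)}$ up to a sufficiently large index. Beyond such an index, continue with a larger constant $H$ and repeat the construction. Letting these constants tend to infinity, with $l$ large enough at each stage that $\eps\to0$, produces a sequence that contradicts \eqref{eq:tight}.\qed

\section{Conclusion}\label{sec:concl}

When a simulation can be restarted, a one-dimensional limit theorem with a regularly varying rate of positive index is enough for fixed-width inference with asymptotically exact coverage. The expected cost can be brought arbitrarily close to that of the best sequential oracle for the limiting problem. No single valid procedure attains that cost for all models.

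These results are asymptotic and pointwise in the simulator. The value of $k$ needed for a given efficiency depends on the model, and the full library $\LM_d$ is a theoretical device. An implementation would use a short list of rules, together with the fixed-length rules that ensure bracketing. We have not studied its behavior at moderate $\eps$.

\end{document}
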